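# Random-matrix statistics at vanishing boson frequency in the Yukawa-Sachdev-Ye-Kitaev model: Scaling law and proof of the crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Yukawa-Sachdev-Ye-Kitaev (YSYK) model, $Q$ fermions in $N$ orbitals interact through $M$ bosons of frequency $\omega_0$, with random couplings of strength $g$. Exact diagonalization at $N=8$, $Q=4$ has placed the onset of random-matrix statistics near $R\equiv\omega_0/g^{2/3}\approx0.3$. We prove that this crossover takes place and determine how it depends on the system size. We keep the two-level bosons of the numerical studies, fix any $M\ge2$ and $Q\ge2$, and let $N\to\infty$ at fixed $\Lambda=DR^3$, where $D$ is the Hilbert-space dimension. At every bulk energy other than the centre of the spectrum, the unfolded many-body levels converge to a limiting process. It is Poisson at $\Lambda=0$. As $\Lambda\to\infty$ it tends to the level process of the Gaussian unitary ensemble for complex couplings, and of the Gaussian orthogonal ensemble for real ones. The onset therefore lies at $R\propto D^{-1/3}$ and vanishes in large systems. At arbitrary filling we prove a one-sided bound, which at half filling excludes an onset for $R\ll N^{-1/3}2^{-N/3}$.

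## I. INTRODUCTION

The levels of a chaotic system are expected to be correlated like those of a Gaussian random matrix [1], and those of an integrable system to be uncorrelated [2]. For interacting many-body Hamiltonians, the support for the first statement is almost entirely numerical. A random-matrix ramp has been derived for a special driven spin chain [3] and for a specially constructed local Hamiltonian [4]. For the Sachdev-Ye-Kitaev model, rigorous control of the spectrum reaches mesoscopic scales [5]. In random-matrix theory, the characterization of Wigner-Dyson statistics by loop equations [6] has recently given universality for polynomials in independent Wigner matrices [7]. Those matrices still have about as many random parameters as entries, whereas a few-body Hamiltonian has far fewer.

The Yukawa-SYK (YSYK) model [8] is a convenient place to study this problem, because a single parameter $R$ takes it away from a free-fermion limit. Pascual Solis *et al.* [9] found numerically that it crosses over from Poisson to random-matrix statistics, and proposed a cavity-QED realization. Cao, Jeong and Wang [10] combined unfolded spectral statistics with Krylov complexity to locate the onset at $R\approx0.3$. They observed the Gaussian unitary ensemble (GUE) for complex couplings and the Gaussian orthogonal ensemble (GOE) for real ones. Their frequency scans use $N=8$, and they leave the dependence on $N$ open.

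A natural expectation comes from the Rosenzweig-Porter model [11,12], in which independent levels are coupled by an independent Gaussian matrix. There the crossover occurs when the couplings reach the level spacing, and both sides of it are understood rigorously [13]. The same criterion describes weakly coupled chaotic systems [14], and related ensembles have been used to model integrability breaking [15]. In the YSYK model, however, the $D\sim N^Q$ unperturbed levels and all their couplings are functions of only $O(N^2)$ random numbers, so their independence has to be derived. For the levels alone, Poisson statistics are known in the related case of tensor products of random unitary matrices [16].

Here we carry out this derivation and obtain three results. (i) For fixed $M\ge2$ and $Q\ge2$, the local statistics have a limit as $N\to\infty$ at fixed $\Lambda=DR^3$. (ii) This limit goes from Poisson at $\Lambda=0$ to the GUE or GOE as $\Lambda\to\infty$. The onset is thus at $R\propto D^{-1/3}$, which for the four fermions of ref. [10] means $R\propto N^{-4/3}$. To our knowledge, Wigner-Dyson statistics on the scale of the level spacing had not been proved before in an interacting model of SYK type. (iii) At any filling, the mean displacement of the levels is at most of order $R^3\log^2R$, with an explicit prefactor. At half filling this gives a lower bound on the onset; we do not prove the matching upper bound there.

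Section II sets up the model and a limiting ensemble, and section III defines the diagnostics. Section IV states the results precisely and proves (i) and (iii). Section V proves (ii), and section VI discusses the scope of the results. The estimate on free-fermion levels that underlies (i) is proved in the appendix. Throughout, $c$ and $C$ are positive constants that may change from line to line.

## II. MODEL AND LIMITING ENSEMBLE

### A. Hamiltonian and scaling variables

The Hamiltonian is

$$
H=\omega_0\sum_{k=1}^M\Big(b_k^\dagger b_k+\frac12\Big)+\frac1{\sqrt{2\omega_0MN}}\sum_{i,j,k}g_{ij,k}\,c_i^\dagger c_j\,(b_k+b_k^\dagger).\tag{1}
$$

The $g_k$ are independent $N\times N$ GOE ($\beta=1$) or GUE ($\beta=2$) matrices with off-diagonal variance $g^2$. As in refs. [9,10], each boson has occupation 0 or 1, so that $b_k+b_k^\dagger=\sigma_k^x$. The sector with $Q$ fermions has dimension $D=2^M\binom NQ$.

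The eigenvalues $\xi\in\{\pm1\}^M$ of the $\sigma^x_k$ divide this sector into *blocks*. We have $H=M\omega_0+g\hat H/\sqrt{2\omega_0}$, with

$$
\hat H=\bigoplus_\xi\sum_{i,j}(h_\xi)_{ij}c_i^\dagger c_j-\tau\sum_k\sigma_k^z,\qquad h_\xi=\frac{\sum_k\xi_kg_k}{g\sqrt{MN}},\qquad \tau=\frac{R^{3/2}}{\sqrt2}.\tag{2}
$$

Each $h_\xi$ is a Gaussian matrix whose limiting density is the semicircle $\rho$ on $[-2,2]$. Two of them have correlation coefficient $r=\xi\cdot\xi'/M$. The last term of $\hat H$ connects *adjacent* blocks, which differ in one entry and have $r=1-2/M$. Since $\prod_k\sigma_k^y$ anticommutes with $\hat H$, the spectrum is symmetric about zero, and we exclude that special energy.

Except in section IV B, we fix $M\ge2$, $Q\ge2$ and an energy $0<|E|<2Q$. With $\rho_Q$ the $Q$-fold convolution of $\rho$, we define

$$
\mathcal H=\pi D\rho_Q(E)\,(\hat H-E),\qquad\Lambda=DR^3.\tag{3}
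$$

This unfolds the spectrum near $E$ to mean spacing $\pi$.

### B. Static levels and their couplings

At $\tau=0$ an eigenstate $m$ is a Slater determinant of $Q$ eigenvectors, or *orbitals*, of some $h_\xi$. Its *label* $a_m=(\xi;e_1,\dots,e_Q)$ records the block and the orbital energies, and its unfolded energy is $x_m=\pi D\rho_Q(E)(\sum_ie_i-E)$. In this basis $\mathcal H=X+V$ with $X=\mathrm{diag}(x_m)$.

Give the orbitals independent uniform phases (signs for $\beta=1$). For levels $m,n$ in adjacent blocks, let $Y^{mn}$ be the $Q\times Q$ matrix of overlaps between their orbitals, multiplied by $\sqrt N$. Up to a factor $1+O(1/N)$,

$$
V_{mn}=\sqrt\Lambda\,W_{mn},\qquad W_{mn}=-\pi\rho_Q(E)\sqrt{2^{M-1}/Q!}\;\det Y^{mn}.\tag{4}
$$

All other entries of $V$ vanish.

Let $\mathbb E_G$ be the average in which the rescaled overlaps are replaced by independent centred Gaussians, real for $\beta=1$ and circular complex for $\beta=2$. Between orbitals of energies $e$ and $e'$ the variance is

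$$
P_r(e,e')=\frac{1-r^2}{(1-r^2)^2-r(1+r^2)ee'+r^2(e^2+e'^2)}.\tag{5}
$$

For $|r|<1$ this kernel is smooth and strictly positive on $[-2,2]^2$. It is the known mean squared overlap for two correlated Gaussian matrices [17], and Gaussian fluctuations of eigenvector components are known from ref. [18]. We need both properties for all blocks at once, with the energies resolved down to the many-body spacing.

The precise statement is as follows. Fix blocks $\xi_1,\dots,\xi_k$, and let $|\chi_j|\le1$ be functions supported in $|x|\le p_j$, where $1\le p_j\le CD$. Let $F$ be a polynomial in the entries of the $Y^{m_im_j}$ and their conjugates, whose coefficients are bounded Lipschitz functions of the labels. Then

$$
\mathbb E\sum_{\substack{m_j\in\xi_j\\ \text{distinct}}}F\prod_j\chi_j(x_{m_j})=\binom NQ^{k}\!\int\mathbb E_G[F]\prod_j\chi_j\prod\rho(e)\,de+O\Big(N^{-c}\prod_jp_j\Big),\tag{6}
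$$

uniformly in the $\chi_j$. The integral runs over all $kQ$ orbital energies. The proof is in the appendix.

### C. An ensemble with independent levels

Let $\nu$ be the distribution of a label with uniform $\xi$ and with $Q$ independent semicircular energies conditioned on $\sum_ie_i=E$. Draw points $(x_m,a_m)$ from a Poisson process of intensity

$$
\frac{dx\,\nu(da)}{\pi(1+x^2/L^2)}.\tag{7}
$$

Couple them by eq. (4) with independent Gaussian overlaps, and call the resulting finite matrix $\mathcal H^L=X+V$. Given the labels, the $W_{mn}$ are independent up to Hermiticity, centred, and have bounded moments. We write

$$
v(a_m,a_n)=\mathbb E_G|W_{mn}|^2,\qquad\gamma(a)=\int v(a,a')\,\nu(da').
$$

The variance of the determinant is the permanent of the matrix (5). Hence $v$ is bounded, and bounded away from zero on adjacent blocks, and

$$
\gamma(a)=\tfrac12\pi^2M\rho_Q(E)\,\varphi_a(E),\tag{8}
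$$

where $\varphi_a$ is the convolution of the $Q$ probability densities $P_r(e_i,\cdot)\rho$.

We use three properties of this ensemble.

*Shifts.* Shifting the $x_m$ by a function of the label bounded by $x_0$ changes the law by $O(x_0/\sqrt L)$ in total variation. Indeed, the squared Hellinger distance between the two intensities is $O(x_0^2/L)$.

*Counting.* Suppose an $n\times n$ Hermitian matrix is perturbed by independent diagonal entries with density at most $\rho_{\max}$. The number $\mathcal N$ of its eigenvalues in an interval $I$ obeys [19]

$$
\mathbb E\,\mathcal N(\mathcal N-1)\cdots(\mathcal N-k+1)\le(n\rho_{\max}|I|)^k.\tag{9}
$$

For $\mathcal H^L$, $n$ is Poisson with mean $L$ and $\rho_{\max}=1/(\pi L)$.

*Adding a level.* The expectation of a sum over Poisson points equals the integral, against the intensity, of the expectation with one point added (the Mecke formula). Give the added level the index 0, energy $x$, label $a$ and coupling vector $\sqrt\Lambda W$. If $G=(\mathcal H^L-z)^{-1}$, the new resolvent is

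$$
\begin{gathered}
\tilde G_{00}=\frac1{x-z-\Lambda W^\dagger GW},\qquad \tilde G_{n0}=-\sqrt\Lambda\,\tilde G_{00}(GW)_n,\\
\tilde G_{nn'}=G_{nn'}+\Lambda\tilde G_{00}(GW)_n(W^\dagger G)_{n'}.
\end{gathered}\tag{10}
$$

## III. DIAGNOSTICS

We say that the spectrum of $\mathcal H$ converges to a point process $\Xi$ if $\mathrm{Tr}f(\mathcal H)$ converges in distribution to $\sum_{\lambda\in\Xi}f(\lambda)$ for every continuous, compactly supported $f$. This fixes the joint law of the levels in any window of finitely many spacings, including their spacings and gap ratios. The bulk level process of the GOE or GUE, at density $1/\pi$, is denoted $\mathrm{Sine}_\beta$.

To recognize it we use a theorem of Bourgade and Huang [6]. A Nevanlinna function is an analytic map of the upper half-plane to its closure, extended by $s(\bar z)=\overline{s(z)}$. Let $s$ be a random Nevanlinna function with all moments finite, whose spectral measure is a locally finite sum of unit point masses. Put $F=\prod_{j=2}^ks(z_j)$, and let $F_j$ be this product without its $j$th factor. Suppose that for all $k\ge1$ and all nonreal $z_1,\dots,z_k$ the quantity

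$$
\mathcal E(z_1)=\mathbb E\bigg[\Big(s(z_1)^2+1+\frac{2-\beta}\beta s'(z_1)\Big)F+\frac2\beta\sum_{j=2}^kF_j\,\partial_{z_j}\frac{s(z_1)-s(z_j)}{z_1-z_j}\bigg]\tag{11}
$$

vanishes. Then the poles of $s$ form the process $\mathrm{Sine}_\beta$.

## IV. ONSET OF LEVEL CORRELATIONS

### A. The crossover

Our main result holds for all $M\ge2$, $Q\ge2$, $0<|E|<2Q$ and $\beta\in\{1,2\}$. *There is a family of point processes $\Xi_\Lambda$, $0\le\Lambda<\infty$, such that*

$$
\mathrm{spec}\,\mathcal H\longrightarrow\Xi_\Lambda\qquad\text{whenever }N\to\infty\text{ and }DR^3\to\Lambda,\tag{12}
$$

*and*

$$
\Xi_0=\text{Poisson},\qquad\lim_{\Lambda\to\infty}\Xi_\Lambda=\mathrm{Sine}_\beta.\tag{13}
$$

*The process $\Xi_\Lambda$ is also the limit of the spectrum of $\mathcal H^L$ as $L\to\infty$.*

Because eq. (12) holds along every sequence with $DR^3\to\Lambda$, the convergence is uniform for bounded $DR^3$. The YSYK spectrum itself therefore converges to $\mathrm{Sine}_\beta$ whenever $DR^3\to\infty$ sufficiently slowly, and in particular along sequences with $R\to0$.

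### B. A bound at arbitrary filling

We begin with a short argument that holds for all $N$, $M$ and $Q\ge1$ and shows where the power $R^3$ comes from. Let $E_n(\tau)$ be the ordered eigenvalues of $\hat H$, and set $\varsigma=2Q/(N\sqrt M)$. For $\tau\le\varsigma$ we claim

$$
\frac1D\,\mathbb E\sum_n|E_n(\tau)-E_n(0)|\le CM\,\frac{\tau^2}\varsigma\Big(1+\log\frac\varsigma\tau\Big)^2,\tag{14}
$$

with an absolute constant $C$.

The sum equals $\int|\mathcal N_\tau(E)-\mathcal N_0(E)|\,dE$, where $\mathcal N_\tau(E)$ counts the eigenvalues below $E$. At given $E$, delete the static levels within $\eta$ of $E$. By interlacing, this changes $\mathcal N_\tau-\mathcal N_0$ by at most their number, whose integral over $E$ is $2\eta D$.

On the remaining levels, $\hat H-E$ is congruent to $\mathrm{sgn}(E_m-E)+\mathcal K$, where

$$
\mathcal K_{mn}=\hat V_{mn}\sqrt{k(E_m-E)\,k(E_n-E)},\qquad\hat V=-\tau\sum_{j=1}^M\sigma^z_j,\qquad k(x)=\frac{\mathbb 1_{|x|>\eta}}{|x|}.
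$$

Adding $\mathcal K$ changes the number of negative eigenvalues by at most the number of its eigenvalues of modulus at least one. That number is at most $\mathrm{Tr}\,\mathcal K^2$, whose integral over $E$ is $\sum_{mn}|\hat V_{mn}|^2(k*k)(E_m-E_n)$.

The $|\hat V_{mn}|$ depend only on the traceless parts of the $g_k$. The traces are independent of these parts, and add to $E_m-E_n$ a Gaussian of standard deviation at least $\varsigma$. Splitting $k$ at $|x|=\varsigma$ bounds the Gaussian average of $k*k$ by $C\varsigma^{-1}[1+\log(\varsigma/\eta)]^2$. Since $\sum|\hat V_{mn}|^2=MD\tau^2$, the choice $\eta=\tau^2/\varsigma$ gives eq. (14).

At half filling the mean spacing is of order $\sqrt N/D$. For fixed $M$ and $R\ll N^{-1/3}2^{-N/3}$, all but a vanishing fraction of the levels therefore stay within a vanishing fraction of this spacing from their free-fermion values. A bound by the norm of $\hat V$ would give this only up to $R\sim2^{-2N/3}$, apart from powers of $N$.

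### C. Removing the distant levels

We now prove eq. (12). Equation (6) describes a window containing finitely many levels, and we must show that the remaining levels only shift them.

Divide the static levels into shells: shell 1 is $|x|\le1$, and shell $p=2,4,8,\dots$ is $p/2<|x|\le p$. Let $V_{pq}$ be the part of $V$ from shell $q$ to shell $p$. With probability tending to one the shells with $p>CD$ are empty, and we omit them. Define a diagonal matrix by

$$
\Delta_p(a)=\frac\pi2\Lambda M\rho_Q(E)\int_{p/2<|x|\le p}\varphi_a\Big(E+\frac x{\pi D\rho_Q(E)}\Big)\frac{dx}x,
$$

extended as a Lipschitz function to orbital energies outside $[-2,2]$. The shells are symmetric and $\varphi_a$ is uniformly Hölder continuous, so $|\Delta_p|\le C(p/D)^{1/2}$. For each fixed $K$, the sum $\sum_{p>K}\Delta_p$ thus tends as $N\to\infty$ to the same bounded continuous function $\Delta(a)$, a principal-value integral.

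For some small $c>0$ we have

$$
\begin{aligned}
\mathbb E\|V_{pq}\|^4&\le C(pq)^2q^{-4c}&&(q\le p),\\
\mathbb E\|V_{qp}X^{-1}V_{pq'}-\delta_{qq'}\Delta_p\|^2&\le C\,qq'p^{-2c}&&(q,q'<p).
\end{aligned}\tag{15}
$$

For the first line, expand $\mathrm{Tr}(V_{pq}V_{qp})^2$ and apply eq. (6). Terms with a repeated level give $O(p^2q)$. Terms with four distinct levels have zero Gaussian average and give $O(N^{-c}p^2q^2)$.

For the second line, expand the squared Hilbert-Schmidt norm. Terms in which the two levels of shell $p$ coincide give $O(qq'/p)$. In the other terms the Gaussian average vanishes off the diagonal and cancels against $\Delta_p$ on it, which leaves $O(N^{-c}qq')$. Both lines follow because $p\le CN^Q$.

The same bounds hold for $\mathcal H^L$, uniformly in $L$, with $\Delta_p=0$ because the intensity (7) is even. We treat the two models together by writing $\mathcal H=X+V+B$. For the YSYK model $B=0$. For $\mathcal H^L$ we take $B=-\Delta$, which by the shift property does not affect the limit $L\to\infty$.

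We next complete a square, as in the renormalization of Nelson-type Hamiltonians [20]. For a dyadic $K_0$,

$$
\begin{gathered}
\mathcal H=T^\dagger XT+Z,\qquad T=1+A,\qquad A=\sum_{p>K_0}\sum_{q<p}X^{-1}V_{pq},\\
Z=B+\sum_{p,q\le K_0}V_{pq}+\sum_{p>K_0}\Big(V_{pp}-\sum_{q,q'<p}V_{qp}X^{-1}V_{pq'}\Big).
\end{gathered}\tag{16}
$$

We compare $\mathcal H$ with the truncation

$$
\mathcal H_K=X+B+\sum_{p,q\le K}V_{pq}-\sum_{p>K}\Delta_p\,\mathbb 1_{|X|\le p/2},\qquad K>K_0.
$$

It has the form (16) with matrices $A_K$ and $Z_K$. In $A_K$ the terms with $p>K$ are dropped, and in $Z_K$ they are replaced by $-\Delta_p\mathbb 1_{|X|\le p/2}$.

Let $S$ be the diagonal weight equal to $p^{1/2-c/4}$ on shell $p$. Summing eq. (15) over dyadic shells gives

$$
\mathbb E\Big[\|A-A_K\|+\|S(A-A_K)S^{-1}\|+\|S^{-1}(Z-Z_K)S^{-1}\|\Big]\le CK^{-c/4}.\tag{17}
$$

Likewise, $\|A\|$ and $\|SAS^{-1}\|$ have mean $O(K_0^{-c/4})$, and $\|S^{-1}ZS^{-1}\|$ has bounded mean.

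For $z=i\eta$ with $\eta\ge1$ we have $\mathcal H-z=T^\dagger(X-z+Z')T$, where

$$
Z'=T^{\dagger-1}ZT^{-1}+z(1-T^{\dagger-1}T^{-1}).
$$

Choose $K_0$ so that, with probability close to one, $\|A\|$ and $\|SAS^{-1}\|$ are at most $1/10$. Since $\|S|X-z|^{-1/2}\|\le C\eta^{-c/4}$,

$$
\big\||X-z|^{-1/2}Z'|X-z|^{-1/2}\big\|\le C\eta^{-c/2}\|S^{-1}ZS^{-1}\|+\tfrac14.
$$

For large fixed $\eta$ this is below $1/2$ with probability close to one. The Neumann series for the resolvent then converges and is Lipschitz in the three norms of eq. (17). Hence $\|(\mathcal H-z)^{-1}-(\mathcal H_K-z)^{-1}\|$ is small for large $K$. By the Stone-Weierstrass theorem,

$$
\|f(\mathcal H)-f(\mathcal H_K)\|\to0\quad\text{in probability as }K\to\infty,\tag{18}
$$

uniformly in $N$ or $L$, for continuous, compactly supported $f$.

Outside the window $|x|\le K$, the matrix $\mathcal H_K$ is diagonal with entries of modulus at least $K-C$. Inside it, eq. (6) with $p_j=K$ gives convergence of all factorial moments of the levels, jointly with all moments of the overlaps. The limits are those of a Poisson process of intensity $dx\,\nu(da)/\pi$ with Gaussian overlaps, and these moments determine the law. The windows of both models therefore converge to the same matrix $X+V-\Delta$.

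To pass from norms to traces, take a continuous, compactly supported $\chi$ equal to one on the support of $f$. If $\|\chi(\mathcal H)-\chi(\mathcal H_K)\|<1$, the ranks of $f(\mathcal H)$ and $f(\mathcal H_K)$ are at most that of $\chi(\mathcal H_K)$. In the limiting window this rank has bounded mean, uniformly in $K$, by eq. (9). Equation (18) thus controls $\mathrm{Tr}f(\mathcal H)-\mathrm{Tr}f(\mathcal H_K)$ as well.

Both spectra are approximated arbitrarily well by sequences with a common limit, so they converge to the same process $\Xi_\Lambda$. This proves eq. (12). At $\Lambda=0$ the matrix $\mathcal H^L$ is diagonal and the limit is Poisson.

## V. $\Lambda\gg1$: UNITARY AND ORTHOGONAL STATISTICS

We now let $\Lambda\to\infty$. We choose $L\ge\Lambda^3$ so large that the distance between the laws of $\mathrm{spec}\,\mathcal H^L$ and $\Xi_\Lambda$ tends to zero. Shifts of order $\Lambda$ then change the law of $\mathcal H^L$ by $o(1)$. It suffices to identify every subsequential limit of its spectrum.

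### A. The limiting resolvent

The $x_m$ are Cauchy variables, so they can be averaged exactly, as in Lloyd's model [21]. For $\mathrm{Im}\,z>0$ the resolvent is bounded and analytic when each $x_m$ lies in the lower half-plane. Closing the contours replaces $G(z)$, inside any entire function, by $\bar G=(V-z-iL)^{-1}$. We have $\|\bar G\|\le1/L$ and $\mathbb E\,\mathrm{Tr}V^4=O(\Lambda^2L^3)$, so

$$
\|L\bar G-i\|\to0\quad\text{in probability, for }|z|\le C\Lambda.\tag{19}
$$

Put $s_\Lambda=\mathrm{Tr}\,G$. Equation (19) gives $\mathbb E\,s_\Lambda(z)^k\to i^k$. Summing eq. (9) over unit intervals bounds all moments of $\mathrm{Im}\,s_\Lambda$, uniformly when $\mathrm{Im}\,z$ is bounded below. The elementary inequality $|s|^{2k}\le2\,\mathrm{Re}\,s^{2k}+C_k|\mathrm{Im}\,s|^{2k}$ then bounds all moments of $s_\Lambda$.

Along a subsequence, $s_\Lambda$ therefore converges in law, with all moments, to a translation-invariant random Nevanlinna function $s$. Its poles $\lambda_\alpha$ are the limiting levels. Since $\mathbb Es\equiv i$, it has no linear term and its poles have density $1/\pi$.

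Equation (9) with $k=2$ now gives $\mathrm{Var}\,\mathcal N(I)\le|I|/\pi$. Writing the Lorentzian as a mixture of indicators of intervals, we get $\mathrm{Var}\,\mathrm{Im}\,s(i\eta)=O(1/\eta)$. The real part has the same variance, because $\mathbb E(s-i)^2=0$. Thus

$$
s(i\eta)\to i\quad\text{as }\eta\to\infty,\text{ with all moments.}\tag{20}
$$

### B. Ergodicity of the eigenstates

Let $f(y,a)$ be real, bounded and uniformly continuous in $y$, uniformly in $a$. We also write $f$ for the matrix $\mathrm{diag}\,f(x_m/\Lambda,a_m)$, and $f_{\alpha\alpha'}$ for its elements between eigenvectors $\psi_\alpha$ of $\mathcal H^L$. For every bounded interval $I$ we show that

$$
\mathbb E\sum_{\lambda_\alpha,\lambda_{\alpha'}\in I}|f_{\alpha\alpha'}-\langle f\rangle\delta_{\alpha\alpha'}|^2\to0,\qquad\langle f\rangle=\int\nu(da)\int\frac{dy}\pi\frac{\gamma(a)f(y,a)}{y^2+\gamma(a)^2}.\tag{21}
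$$

In words, the eigenstates spread evenly over the boson configurations, with a Breit-Wigner profile. Deducing such a statement from two resolvents, and using it to prove universality, follows refs. [7,22]. Here translation invariance lets us work at $z=i\kappa\Lambda$, with $\kappa\to0$ only after $\Lambda\to\infty$. We may assume $\langle f\rangle=0$.

*One resolvent.* Let $v_a=\mathrm{diag}\,v(a,a_m)$. By eq. (10), adding a level changes $\mathrm{Tr}\,v_aG$ by at most $C|\tilde G_{00}|(1+\Lambda\|GW\|^2)$. Moreover,

$$
\int|\tilde G_{00}|^2dx=\frac\pi{\kappa\Lambda(1+\Lambda\|GW\|^2)},\qquad\mathbb E\|GW\|^2\le C\,\mathbb E\,\mathrm{Tr}\,G^\dagger G\le\frac C{\kappa\Lambda}.
$$

Condition on the number of levels, and expose them one at a time with their couplings to the earlier ones. The Efron-Stein inequality bounds the mean conditional variance of $\mathrm{Tr}\,v_aG$ by $C_\kappa/\Lambda$. Its conditional mean tends to $i\gamma(a)$ by eq. (19). For an added level with label $a$, the form $W^\dagger GW$ differs from $\mathrm{Tr}\,v_aG$ by a term of variance at most $C\,\mathbb E\,\mathrm{Tr}\,G^\dagger G$. Hence $W^\dagger GW\to i\gamma(a)$ in probability, uniformly in $a$.

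*Two resolvents.* Equation (10) gives

$$
(\tilde G^\dagger f\tilde G)_{00}=|\tilde G_{00}|^2\,(f_0+\Lambda W^\dagger G^\dagger fGW).
$$

At fixed $\kappa$ the bracket has bounded second moment. As a function of $y=x/\Lambda$, the factor $\Lambda^2|\tilde G_{00}|^2$ has integral at most $\pi/\kappa$. It converges in $L^1(dy)$, in probability, to $|y-i\kappa-i\gamma|^{-2}$. For bounded $b(y,a)$, the Mecke formula therefore yields

$$
\Lambda\,\mathbb E\,\mathrm{Tr}(bG^\dagger fG)=\int\nu(da)\int\frac{dy}\pi\,\frac{b\,(f+\vartheta)}{y^2+(\kappa+\gamma)^2}+o(1),\qquad\vartheta(a)=\Lambda\,\mathbb E\,\mathrm{Tr}(v_aG^\dagger fG).\tag{22}
$$

Let $f_\kappa(a)$ be the average of $f(\cdot,a)$ over a Lorentzian of half-width $\kappa+\gamma(a)$, and put $\Psi=(f_\kappa+\vartheta)/(\kappa+\gamma)$. Taking $b=v_a$ in eq. (22) gives

$$
(\kappa+\mathcal L)\Psi=f_\kappa+o(1),\qquad(\mathcal L\Psi)(a)=\int v(a,a')[\Psi(a)-\Psi(a')]\,\nu(da').
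$$

The operator $\mathcal L$ is self-adjoint and nonnegative on $L^2(\nu)$. Its kernel consists of the constants, because $v>0$ on adjacent blocks and the hypercube of blocks is connected. As $\kappa\to0$, $f_\kappa$ tends to a function with mean $\langle f\rangle=0$. By the spectral theorem $\kappa\Psi$, and hence $\kappa\vartheta$, tends to zero in $L^2(\nu)$. Taking $b=f$ in eq. (22) shows that $\kappa\Lambda\,\mathbb E\,\mathrm{Tr}(fG^\dagger fG)\to0$.

For $\mathrm{Tr}(bGfG)$ the same calculation has the weight $(y-i\kappa-i\gamma)^{-2}$, whose integral vanishes. The analogue of $\vartheta$ then drops out of the right side of its own equation and is bounded uniformly in $\kappa$. So $\kappa\Lambda\,\mathbb E\,\mathrm{Tr}(fGfG)\to0$ as well. Together these give

$$
\frac1{\kappa\Lambda}\,\mathbb E\sum_{|\lambda_\alpha|,|\lambda_{\alpha'}|\le\kappa\Lambda}|f_{\alpha\alpha'}|^2\le4\kappa\Lambda\,\mathbb E\,\mathrm{Tr}(f\,\mathrm{Im}G\,f\,\mathrm{Im}G)\to0.
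$$

The sum in eq. (21) is thus small for some translate of $I$ by $O(\kappa\Lambda)$. Translating back changes the law by $o(1)$, and changes $f$ by a matrix whose norm vanishes with $\kappa$. The sum is at most $\|f\|^2\mathcal N(I)$, which has bounded moments, so eq. (21) follows.

The eigenvectors in $I$ are also delocalized. Cover the $y$-axis by finitely many intervals whose indicators lie below functions $f_j$ with small $\langle f_j\rangle$. Since $|\psi_\alpha(m)|^2\le\max_j(f_j)_{\alpha\alpha}$, we get $\max_m|\psi_\alpha(m)|\to0$ in probability.

### C. The self-energy of an added level

We return to $z$ of order one, and define $\Sigma_\Lambda(z)=W^\dagger G(z)W/\gamma(a)$ with $a$ drawn from $\nu$. Its spectral measure has weight $|W^\dagger\psi_\alpha|^2/\gamma(a)$ at $\lambda_\alpha$.

Given $\mathcal H^L$ and $a$, the $W^\dagger\psi_\alpha$ are sums of independent variables. By eq. (21) with $f=v_a$, their covariance tends to $\gamma(a)\delta_{\alpha\alpha'}$, and delocalization gives Lindeberg's condition. The weights therefore converge to independent variables $\zeta_\alpha$, distributed as $\chi^2_\beta/\beta$ and independent of $s$. They have mean 1 and variance $2/\beta$. We claim that $\Sigma_\Lambda$ converges, jointly with $s_\Lambda$, to

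$$
\Sigma(z)=s(z)+\sum_\alpha\frac{\zeta_\alpha-1}{\lambda_\alpha-z}.\tag{23}
$$

The series converges and has all moments, since $\sum_\alpha|\lambda_\alpha-z|^{-2}=\mathrm{Im}\,s/\mathrm{Im}\,z$.

Only the distant levels need an argument, which we take from ref. [23]. By eq. (19), $\mathbb Ee^{it\Sigma_\Lambda(z)}\to e^{-t}$ for all $t>0$. This implies tightness: integrating against $Ke^{-Kt}$ shows that $\mathbb E[\Sigma_\Lambda/(\Sigma_\Lambda+iK)]\to1/(1+K)$. Any limit has the same spectral measure as $\Sigma$, so it equals $\Sigma+c_0+c_1z$ with real random coefficients and $c_1\ge0$. Letting $z\to i\infty$ and using eq. (20) gives $\mathbb E[e^{itc_0}\mathbb 1_{c_1=0}]=1$ for all $t>0$. Hence $c_0=c_1=0$.

### D. Loop equations

Let $F$ be a smooth, compactly supported real function of $s(z_2),\dots,s(z_k)$, and let $\mathrm{Im}\,z_1>0$. Take $f=\mathrm{diag}\,\phi(x_m/\Lambda\gamma(a_m))$ with $\phi$ continuous and compactly supported. We compute $\mathbb E[F\,\mathrm{Im\,Tr}fG(z_1)]$ in two ways.

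In the eigenbasis, eq. (21) replaces $\mathrm{Im\,Tr}fG$ by $\langle f\rangle\,\mathrm{Im}\,s$, the distant eigenvalues being controlled by eq. (9). In the static basis we use the Mecke formula. By eq. (10), a level added at $x=\Lambda\gamma(a)y$ has $\Lambda\gamma\tilde G_{00}\to1/(y-\Sigma)$, and it changes $s$ by $\Sigma'/(y-\Sigma)$. The resulting $y$-integral is bounded by $\pi\|\phi\|\|F\|$, so we may pass to the limit:

$$
\int dy\,\phi(y)\,\mathbb E\bigg[\mathrm{Im}\frac1{y-\Sigma(z_1)}\;F\Big(s+\frac{\Sigma'}{y-\Sigma}\Big)\bigg]=\int dy\,\frac{\phi(y)}{1+y^2}\,\mathbb E\big[\mathrm{Im}\,s(z_1)\,F(s)\big].\tag{24}
$$

The update of $s$ in eq. (24) is the interlacing step that Najnudel and Virág showed to preserve $\mathrm{Sine}_\beta$ [24]. We use it in the converse direction.

Take $\phi$ supported in $[U,2U]$ and expand for large $U$. The event that one of the $|\Sigma(z_j)|$ exceeds $U/2$ contributes less than any inverse power of $U$. The terms of order $y^{-2}$ agree, because $\mathbb E[\Sigma|s]=s$. The right side has no term of order $y^{-3}$, so

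$$
\mathbb E\big[\mathrm{Im}\big(\Sigma(z_1)^2\big)F+\mathrm{Im}\,\Sigma(z_1)\;\partial_tF(s+t\Sigma')|_{t=0}\big]=0.\tag{25}
$$

By the moment bounds and linearity, this extends to $F=\prod_{j\ge2}s(z_j)$.

Averaging over the $\zeta_\alpha$ gives

$$
\mathbb E[\Sigma(z)\Sigma(z')|s]=s(z)s(z')+\frac2\beta\frac{s(z)-s(z')}{z-z'},
$$

and translation invariance gives $\mathbb E[s'(z_1)F+s(z_1)\sum_js'(z_j)F_j]=0$. With these two identities, eq. (11) can be written as

$$
\mathcal E(z_1)=\mathbb E\Big[(\Sigma(z_1)^2+1)F+\Sigma(z_1)\sum_{j\ge2}\Sigma'(z_j)F_j\Big].
$$

Equation (25) then says that $\mathcal E(z_1)=\mathcal E(\bar z_1)$. One side is analytic and the other antianalytic, so both are constant. By eqs. (11) and (20), and the bound $|s'|\le\mathrm{Im}\,s/\mathrm{Im}\,z$, the constant is zero. The theorem quoted in section III identifies the limit as $\mathrm{Sine}_\beta$, which completes the proof of eq. (13).

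## VI. DISCUSSION

At fixed fermion number the YSYK model crosses over from Poisson to Wigner-Dyson statistics when $DR^3$ is of order one. Two boson modes suffice, and the reality of the couplings selects the class. The mechanism is tunnelling between static-boson blocks, so random-matrix correlations appear far below the frequencies at which the bosons generate an effective four-fermion interaction. In this limit there is no size-independent threshold in $R$.

The limiting ensemble also suggests how to compare different sizes. By eqs. (8) and (21), the width of a static level, in units of the mean spacing, is

$$
\Gamma=\frac{2\Lambda\gamma(a)}\pi=\pi MDR^3\rho_Q(E)\,\varphi_a(E).\tag{26}
$$

As a heuristic extrapolation to $N=8$ and $Q=M=4$, replace both densities by their central Gaussian values. The variances are $Q(N-Q+1)/N=5/2$ and $4/M$ times this number, which gives $\Gamma\approx900R^3$. This is about $10^{-3}$, $1$ and $24$ at $R=0.01$, $0.1$ and $0.3$, in line with the Poisson, intermediate and nearly saturated behaviour reported in ref. [10]. The growth of $\Gamma$ with $M$ is consistent with the earlier onset seen there for more boson modes.

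Several questions remain open. The full crossover is proved at fixed $Q$, while at half filling we have only eq. (14). We expect an onset at $R=2^{-N/3+o(N)}$ there, but the couplings are then determinants of growing size and eq. (6) does not apply. We take $N\to\infty$ before $\Lambda\to\infty$, so we do not prove that random-matrix statistics persist up to fixed $R$. The bosons have two levels. Finally, the results concern correlations over finitely many spacings, and we have not derived the height of the Krylov-complexity peak from them.

## Appendix: Statistics of the static levels

We prove eq. (6). The argument first coarsens the energy resolution from $1/D$ to $N^{-3/2}$. At that resolution the orbitals can be randomized without visibly moving their energies.

### 1. Preliminaries

Blocks $\pm\xi$ share their orbitals and form a *family*; we pick one representative of each. Different families have linearly independent $\xi$ and $|r|<1$. Adjacent blocks lie in different families because $M\ge2$.

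We write $A\prec B$ if, for every $\varepsilon>0$, $|A|\le N^\varepsilon B$ outside an event whose probability decays faster than any power of $N$. All sums below are polynomially bounded, so such events can be dropped. We use three standard facts about a single GOE or GUE matrix $h$.

(a) The local semicircle law and rigidity [25]. If $m(z)$ is the Stieltjes transform of $\rho$, then $N^{-1}\mathrm{Tr}(h-z)^{-1}-m(z)\prec(N\,\mathrm{Im}\,z)^{-1}$. Every interval $I$ contains $N\int_I\rho+O_\prec(1)$ eigenvalues, and $\|h\|\le2+O_\prec(N^{-2/3})$.

(b) An interval $I$ contains at least $n$ eigenvalues with probability at most $(CN|I|)^n$ [26].

(c) For some $c>0$, the $n$-point correlation function equals $(1+O(N^{-c}))\prod_iN\rho(e_i)$ when the $e_i\in(-2,2)$ are at least $N^{-c}$ apart from each other and from $\pm2$. This follows from the determinantal and Pfaffian formulas and the Plancherel-Rotach asymptotics [27].

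For two families, write $h_{\xi'}=rh_\xi+\sqrt{1-r^2}\,\tilde h$ with $\tilde h$ independent of $h_\xi$, and work in the eigenbasis $u_i$ of $h_\xi$. Take the Schur complement on two indices. The quadratic forms in the rows of $\tilde h$ concentrate, and their mean is given by (a) for $h_{\xi'}$. For bounded $z$ with $\mathrm{Im}\,z\ge N^{-1+\varepsilon}$ this yields

$$
\langle u_i|(h_{\xi'}-z)^{-1}|u_j\rangle=\frac{\delta_{ij}}{re_i-z-(1-r^2)m(z)}+O_\prec\big((N\,\mathrm{Im}\,z)^{-1/2}\big).\tag{A1}
$$

The denominator equals $(1+re_im+r^2m^2)/m$ and is bounded away from zero. At $z=e'+i0$ its inverse has imaginary part $\pi P_r(e_i,e')\rho(e')$. It follows that overlaps between families are $\prec N^{-1/2}$. By the Helffer-Sjöstrand formula, the spectral projector of $h_{\xi'}$ on an interval $I$ with $|I|\ge1/N$ satisfies

$$
\langle u_i|\Pi_I|u_j\rangle=\delta_{ij}\int_IP_r(e_i,e')\rho(e')\,de'+O_\prec\big(\sqrt{|I|/N}\big).\tag{A2}
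$$

We also need a perturbation estimate. Let $\Theta$ be Hermitian with entries at most $b\le N^{-3/2}$ in the eigenbasis of $h$, and let $\|\cdot\|_1$ be the sum norm in that basis. At distance $\eta$ from the spectrum, the corresponding operator norm of $(h-z)^{-1}\Theta$ is at most $b\sum_j|e_j-z|^{-1}\prec b(N+1/\eta)$. The Neumann series thus converges for $\eta\ge N^\varepsilon b$. By (a) and contour integration,

$$
|\delta e_i|\prec b,\qquad\|\delta u_i\|_1\prec b/\eta.\tag{A3}
$$

The second bound applies when $e_i$ is isolated by a gap $\eta\in[N^\varepsilon b,1/N]$.

### 2. Moving the orbital energies

Let $\mu$ be the Gaussian measure of the couplings times the counting measure on $n$-tuples of distinct orbitals $(e_i,u_i)$, taken from prescribed families $\xi_i$. The $u_i$ are nearly orthonormal. For given $u$, the couplings range over the linear space $\mathcal V_u$ on which each $u_i$ is an eigenvector of $h_{\xi_i}$.

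In first-order perturbation theory, $\delta u_i$ is obtained by taking the part of $\delta h_{\xi_i}u_i$ orthogonal to $u_i$ and then dividing by eigenvalue differences. The first operation depends only on $u$. It is onto, because $\langle u_i|\delta h_\xi|u_j\rangle$ is linear in $\xi$ and can be prescribed separately in two different families. The coarea formula therefore shows that, given $u$, the measure $\mu$ has density on $\mathcal V_u$ proportional to

$$
(\text{Gaussian weight})\times J,\qquad J=\prod|e-e'|^\beta.\tag{A4}
$$

The product runs over pairs of eigenvalues in one family, at least one of which is chosen.

For $y\in\mathbb R^n$ we define a change of the couplings, supported on the span of the $u_i$, by

$$
\langle u_i|\delta h_\xi|u_j\rangle=\langle u_i|u_j\rangle\,l_{ij}(\xi).
$$

Here $l_{ij}$ is the real linear form of least norm with $l_{ij}(\xi_i)=y_i$ and $l_{ij}(\xi_j)=y_j$. For $i\ne j$ in one family the overlap vanishes and no condition is needed. Then $\delta h_{\xi_i}u_i=y_iu_i$. This translation of $\mathcal V_u$ shifts each chosen energy by exactly $y_i$ and leaves all chosen overlaps unchanged.

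The change has bounded rank and norm $O(|y|)$, so the logarithm of the Gaussian weight changes by $O(N|y|)$. Its entries between unchosen orbitals are $\prec|y|/N$. By eq. (A3) the unchosen eigenvalues move by $\prec|y|/N$.

Take $y$ uniform in a cube of side $w_0=N^{-1-2\varepsilon}$ centred at zero. Pairs farther apart than $N^{-1-\varepsilon}$ change $J$ by a factor $1+o(1)$. By (b), the number of other pairs is bounded, outside an event whose probability is an arbitrarily high inverse power of $N$. For at least half of the $y$, none of their differences shrinks by more than a constant factor. The average of the density (A4) over $y$ is thus at least a constant times its value at $y=0$.

For a set $\mathcal B$ of energies inside a cube of side $w_0$, this bounds $\mu(\mathcal B)$ by $C|\mathcal B|w_0^{-n}$ times the measure of a cube of side $3w_0$. By (a) the latter is at most $N^\varepsilon$. After renaming $\varepsilon$, and apart from a negligible event, we obtain for every set $\mathcal B$

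$$
\mu\big((e_1,\dots,e_n)\in\mathcal B\big)\le N^{n+\varepsilon}|\mathcal B|.\tag{A5}
$$

### 3. Coarsening the resolution

*Shared orbitals.* Order the levels in eq. (6) by increasing $p_j$, and recall that $F\prec1$. By eq. (A5), a level that brings $n\ge1$ new orbitals contributes a factor $N^{n-Q}p_j$, and one that brings none contributes at most 1. If some level has $0<n<Q$, we gain $1/N$ relative to $\prod p_j$.

Otherwise, consider the first level with $n=0$. It may be the mirror image in block $-\xi$ of an earlier level. Their energies are then opposite, which forces $p_j\ge cD$ because $E\neq0$. If it is not a mirror image, its energy is linearly independent of the earlier ones, and its window costs a factor $p_j/D$. In both cases we gain $1/D$. We may therefore assume that all $kQ$ orbitals are distinct. Averaging over their phases lets us take $F$ independent of those phases.

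*Irregular tuples.* Put $\ell=\lfloor N^{1/100}\rfloor$. Call a tuple *regular* if

- $\rho(e_i)\ge\ell^{-1/10}$ for each chosen energy;
- the chosen energies are at least $N^{-1/2}$ apart;
- no two eigenvalues of $h_{\xi_i}$ within $\ell^2/N$ of $e_i$ are closer than $\ell^{-3}/N$.

Apply eq. (A5) with up to two further orbitals. Violating these conditions reduces the count, relative to $N^\varepsilon\prod p_j$, by factors $\ell^{-1/5}$, $N^{-1/2}$ and $\ell^{-1}$, respectively. Here $Q\ge2$ ensures that the new constraints are independent of those on the level energies. Irregular tuples are thus negligible, also if the thresholds are changed by constant factors.

*Smoothing.* Let $w=N^{-3/2}$ and $|y|\le w$. If a tuple is regular before or after the shift by $y$, the density (A4) changes by a factor $1+O_\prec(N\ell^3w)$. We may therefore average over $y$ with a smooth product kernel of width $w$, within the error allowed in eq. (6). The same averaging is harmless in the main term, since $\rho$ is Hölder continuous.

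Each $\chi_j$ now becomes a superposition of translates of a fixed smooth bump of width $w$ in the level energy, with total weight $O(p_j/Dw)$. It remains to prove eq. (6) for such bumps, with error $O(N^{-c}(Dw)^k)$.

### 4. Gaussian overlaps

Fix the indices of a regular tuple. Around each chosen orbital take $\ell$ consecutive orbitals of its family, forming an $N\times\ell$ matrix $U_i$. These groups are disjoint and have energy width $O(\ell^{1.1}/N)$.

For each $i$ in turn, conjugate $h_{\xi_i}$ by an independent Haar rotation of the span of $U_i$. Keep fixed the components of $(g_1,\dots,g_M)$ orthogonal to $\xi_i$. This preserves the law of the couplings exactly, because the eigenvectors of $h_{\xi_i}$ are Haar distributed and independent of its eigenvalues and of those components.

A rotation perturbs the other families by a matrix of norm at most $\ell^2/N$, supported on the span of $U_i$. Its entries in their eigenbases are $\prec\ell^3/N^2$. By eq. (A3), their energies move by $\prec\ell^3/N^2\ll w$, and the orbitals in their groups move by $\prec\ell^6/N$ in the sum norm. Up to negligible errors the bumps are unchanged, and the rescaled overlaps become

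$$
Y_{ij}=\theta_i^\dagger O_{ij}\theta_j,\qquad O_{ij}=\sqrt N\,U_i^\dagger U_j,
$$

with independent uniform unit vectors $\theta_i$.

By eq. (A2), the entries of $O_{ij}O_{ij}^\dagger/\ell$ differ from those of $P_r(e_i,e_j)\mathbb 1$ by $O_\prec(\ell^{-1/3})$. Hence

$$
\ell^{-2}\,\mathrm{Tr}\,O_{ij}O_{ij}^\dagger=P_r(e_i,e_j)+O_\prec(\ell^{-1/3}),\qquad\|O_{ij}\|/\ell\prec\ell^{-1/6}.
$$

Replacing the $\theta_i$ by Gaussian vectors of covariance $\mathbb 1/\ell$ changes each moment by a factor $1+O(1/\ell)$. By Wick's theorem, the second cumulants are then those of $\mathbb E_G$, up to $O_\prec(\ell^{-1/3})$. A cumulant of order $n\ge3$ is a sum of traces of products of $n$ matrices $O/\ell$. Bounding two factors in the Hilbert-Schmidt norm and the rest in the operator norm shows that it is $\prec\ell^{-1/6}$. Thus $F$ can be replaced by $\mathbb E_G[F]$.

### 5. Counting the levels

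Only the energies remain. Cut their range into cells of side $N^{-c'}$. On a product of cells, $\mathbb E_G[F]$ is constant up to $O(N^{-c'})$. Tuples with shared orbitals or repeated levels can be restored: by the counting above, their relative weight is at most $N^\varepsilon(1/N+1/Dw)$, and $Dw\ge c\sqrt N$.

On each product of cells, the sum divided by $(Dw)^k$ then factorizes as $Z_1\cdots Z_k$. Each $Z_j$ is a normalized count of the levels of one block, weighted by a bump. Its moments involve a single Gaussian matrix. By (c), with eq. (A5) for the excluded configurations,

$$
\mathbb EZ_j^n=\bar Z_j^n+O(N^{-c}),\qquad n\le2k,
$$

where $\bar Z_j=O(1)$ is the corresponding integral over semicircular densities. Therefore $\mathbb E(Z_j-\bar Z_j)^{2k}=O(N^{-c})$. Hölder's inequality gives $\mathbb E\prod Z_j=\prod\bar Z_j+O(N^{-c/2k})$, whatever the correlations between the blocks. Choosing $c'$ small enough and summing over the cells proves eq. (6).

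## References

[1] O. Bohigas, M. J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[2] M. V. Berry and M. Tabor, Proc. R. Soc. Lond. A **356**, 375 (1977).

[3] B. Bertini, P. Kos and T. Prosen, Phys. Rev. Lett. **121**, 264101 (2018).

[4] M. Ippoliti, *Provable random-matrix spectral ramp in a static, geometrically local Hamiltonian*, arXiv:2606.30635.

[5] L. Benigni and G. Cipolloni, *Local law and delocalization for the Sachdev-Ye-Kitaev model*, arXiv:2608.03771.

[6] P. Bourgade and J. Huang, *Loop equations characterize random matrix statistics*, arXiv:2607.07617, Assumption 1.4 and Theorem 1.5.

[7] A. Guionnet, J. Huang and X. Wang, *Bulk universality for polynomials of Wigner matrices*, arXiv:2612.10014.

[8] I. Esterlis and J. Schmalian, Phys. Rev. B **100**, 115132 (2019); Y. Wang, Phys. Rev. Lett. **124**, 017002 (2020).

[9] D. Pascual Solis, A. Windey, S. Bandyopadhyay, A. Legramandi and P. Hauke, *From single-particle to many-body chaos in Yukawa-SYK: theory and a cavity-QED proposal*, arXiv:2511.04762.

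[10] S. Cao, H.-S. Jeong and Y.-L. Wang, *Onset of random-matrix statistics in the Yukawa-Sachdev-Ye-Kitaev model: Spectral correlations and Krylov complexity*, arXiv:2609.30333.

[11] N. Rosenzweig and C. E. Porter, Phys. Rev. **120**, 1698 (1960).

[12] H. Kunz and B. Shapiro, Phys. Rev. E **58**, 400 (1998).

[13] P. von Soosten and S. Warzel, arXiv:1705.00923; B. Landon, P. Sosoe and H.-T. Yau, Adv. Math. **346**, 1137 (2019).

[14] S. C. L. Srivastava, S. Tomsovic, A. Lakshminarayan, R. Ketzmerick and A. Bäcker, Phys. Rev. Lett. **116**, 054101 (2016).

[15] B. Craps, M. De Clerck, O. Evnin and M. Pavlov, *Random matrix theory of integrability-to-chaos transition*, arXiv:2604.03669.

[16] T. Tkocz, M. Smaczyński, M. Kuś, O. Zeitouni and K. Życzkowski, *Tensor products of random unitary matrices*, arXiv:1203.3818.

[17] R. Allez, J. Bun and J.-P. Bouchaud, *The eigenvectors of Gaussian matrices with an external source*, arXiv:1412.7108.

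[18] P. Bourgade and H.-T. Yau, Commun. Math. Phys. **350**, 231 (2017).

[19] J.-M. Combes, F. Germinet and A. Klein, *Generalized eigenvalue-counting estimates for the Anderson model*, arXiv:0804.3202, Theorem 2.3.

[20] J. Lampart and J. Schmidt, Commun. Math. Phys. **367**, 629 (2019).

[21] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[22] C. Xu, F. Yang, H.-T. Yau and J. Yin, Ann. Probab. **52**, 765 (2024).

[23] M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[24] J. Najnudel and B. Virág, Probab. Theory Relat. Fields **179**, 589 (2021).

[25] L. Erdős, H.-T. Yau and J. Yin, Adv. Math. **229**, 1435 (2012).

[26] M. Aizenman, R. Peled, J. Schenker, M. Shamis and S. Sodin, *Matrix regularizing effects of Gaussian perturbations*, arXiv:1509.01799, Theorem 2.

[27] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004); G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge University Press, 2010), ch. 3.
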